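# Perturbative agreement for the charged Dirac field: a short proof in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zahn proved that, in spacetime dimension $n\le 4$, the time-ordered products of a charged Dirac field can be chosen to satisfy the Hollands–Wald principle of perturbative agreement for variations of the gauge connection. We give a simpler proof, which works for every $n\ge2$ and every compact gauge group. A Taylor expansion in a scale parameter replaces the microlocal analysis of the defect. The obstruction vanishes because, once the field is doubled, every variation of the connection is a limit of pure gauge variations.

## 1. The result

Let $G$ be a compact Lie group and $\rho$ a finite-dimensional unitary representation. A *background* $X=(g,A,m)$ consists of a globally hyperbolic spin spacetime $(M,g)$ of dimension $n$, a connection $A$ on a principal $G$-bundle, and a real function $m$. The Dirac action is
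$$I=\int\bar\psi\,(-\gamma^\mu\nabla_\mu+m)\,\psi .$$
Its derivative along a compactly supported variation $a$ of $A$ is the current $j(a)=-\int\bar\psi\gamma^\mu\rho(a_\mu)\psi$. We write $\delta_a$ for the retarded variation along $a$, recalled in §2.

**Theorem.** *For every $n\ge2$, $G$ and $\rho$, there are locally covariant time-ordered products $T$ that satisfy all the axioms of [1, §2.5] and, for all backgrounds, all $a$ and all local functionals $F^1,\dots,F^k$,*
$$\delta_aT(F^1,\dots,F^k)=\frac i\hbar\Big(T(F^1,\dots,F^k,j(a))-T(j(a))\star T(F^1,\dots,F^k)\Big).\tag{1}$$

The bracket is the retarded product. If the entries are fields $\Phi_i(t_i)$ that depend on $A$, the chain rule adds $\sum_iT(\dots,\Phi_i^{(1)}(a,t_i),\dots)$ on the right. This gives the form stated in [1].

**Previous results.** Hollands and Wald [2] introduced the principle and treated metric variations for the scalar field. Zahn [1] adapted their method to prove the theorem for $n\le4$ and $G$ a product of simple groups and circles. Later work on gauge backgrounds [3, 4] relies on his argument and keeps the restriction $n\le4$. Drago, Hack and Pinamonti [5] gave a different proof for scalar fields with quadratic perturbations without derivatives. I know of no other proof for gauge variations.

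**What is new.** We keep the induction of [1, 2] on the number of fields, in which the leading violation of (1) is removed by a counterterm. We replace its three long steps.

1. *Regularity of the violation.* The known proof uses a local Wick expansion and determines the wave front sets of the variations of its coefficients and of the Hadamard parametrix ([2, §6.2.5] and [1, Appendix]). We use Taylor's theorem instead (Lemma 3).
2. *Symmetry of the counterterm.* The term-by-term calculation of [1, §3.3] becomes one commutator, equation (8).
3. *Vanishing of the obstruction.* In [1] this requires a classification of invariant tensors, which is the source of the restriction $n\le4$. We use an identity between $2\times2$ matrices (Lemma 4).

The extension to all $n$ and all compact $G$ comes with these simplifications. We use no lemma of [1]. The renormalization theory we quote, Facts A and B below, predates [1] and is also assumed there.

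Several ideas are borrowed. Deducing polynomial dependence from scaling goes back to [6, 7], and without analyticity to [8]. The obstruction was interpreted as a curvature in [3]. The doubling argument was suggested by Voiculescu's theorem that a tuple of noncommutative polynomials with $\sum_i[X_i,P_i]=0$ is a cyclic gradient [9].

## 2. Setting

The Dirac field sees a background only through the associated Hermitian vector bundle $V$ and its unitary connection. Passing to $V$ respects morphisms, rescalings, and smooth and analytic families. So it suffices to treat unitary groups in their defining representations. From now on, $a$ is a one-form with values in the anti-Hermitian endomorphisms of $V$.

### Conventions

We work in the on-shell algebra $\mathfrak A(X)$ of microcausal functionals [10]. For each Hadamard two-point function $\omega$, an element $Y$ is represented by a functional $Y_\omega$ on solutions. Its expectation value in the quasifree state is $\omega(Y)=Y_\omega(0)$.

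We omit $\star$ and set $\hbar=1$. To restore $\hbar$, give one factor to each pair of fields removed. As usual, functionals take coefficients in an auxiliary Grassmann algebra, so that all of them can be taken even and no fermionic signs appear. As an argument of a functional, $\psi$ stands for the pair $(\psi,\bar\psi)$.

Write $\partial_v$ for the derivative in $\psi$ along $v$. For a linear local functional $\ell$, let $u_\ell$ and $u'_\ell$ be the retarded and advanced solutions of the inhomogeneous Dirac equation $\partial_uI=-\ell$. Signs are fixed by the canonical commutation relation
$$[\ell,Y]=i\,\partial_{u_\ell-u'_\ell}Y .$$

Every local functional is a sum of terms $\Phi(t)$, where $t$ is a test tensor and $\Phi$ is a *monomial* in the symmetrized covariant derivatives $\nabla^r\psi$. Write $F_r$ for the part of $F$ with $r$ fields. We call $F$ *later* than $F'$ if some Cauchy surface has $\operatorname{supp}F$ in its future and $\operatorname{supp}F'$ in its past. The same terminology applies to variations $a$.

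### Axioms

The time-ordered products are encoded in the formal series
$$S(F)=\sum_k\frac{i^k}{k!}\,T(F,\dots,F),$$
which satisfies $S(F)=e^{iF_0}S(F-F_0)$. For any series $Y(F)$, put $Y[H]=\frac{d}{ds}Y(F+sH)|_{s=0}$. Besides local covariance, we use the following axioms.

* **Causality.** $S(F+F')=S(F)S(F')$ if $F$ is later than $F'$.
* **Unitarity.** $S(F)$ is unitary if $F=F^*$.
* **Expansion.** $\partial_vS=S[\partial_vF]$ for every solution $v$.
* **Source term.** $L_\ell S=0$, where $L_\ell Y:=Y[\partial_{u_\ell}F]-Y[\ell]+i\ell\,Y$.
* **Scaling.** Let $X^\lambda=(\lambda^{-2}g,A,\lambda m)$. The map $\psi\mapsto\lambda^{(n-1)/2}\psi$ identifies the actions, functionals and algebras of $X$ and $X^\lambda$. Under this identification, each time-ordered product of monomials on $X^\lambda$ is a polynomial in $\log\lambda$.
* **Smoothness.** Let $X_p$ be a smooth finite-dimensional family of backgrounds, constant outside a compact set. Let $\omega_p$ be the quasifree Hadamard states that agree with a fixed one before that set. Then $\omega_p(T(\Phi_1(x_1),\dots,\Phi_k(x_k)))$ is a smooth function of $p$ with values in distributions on $M^k$.

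The last statement is a consequence of the usual smoothness axiom [7, T4]. Indeed, the two-point functions $\omega_p$ arise from a fixed one by applying, in each variable, the solution operator of the Cauchy problem. This is a Fourier integral operator depending smoothly on $p$. So they satisfy the Hadamard wave front condition also as distributions in $(p,x_1,x_2)$, as that axiom requires. One parameter suffices, because a function that is smooth along all smooth curves is smooth [11].

The support, microlocal spectrum and analyticity axioms enter only through the following two facts. Put $J(a)=T(j(a))$.

**Fact A (existence).** *In every dimension and for every rank of $V$, there are time-ordered products satisfying the axioms, with Wick powers defined by subtracting the Hadamard parametrix of [10, §3.1]. Their current is conserved: $J(\nabla c)=0$ for every compactly supported anti-Hermitian endomorphism $c$.*

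This is the construction of [10], which extends [7], with the source axiom arranged as in [2, §6.1]. Conservation is [10, Proposition 4.1].

The parametrix is built linearly from the Hadamard coefficients of the squared Dirac operator, by multiplying them by scalar distributions and applying Dirac operators. These coefficients are the unique solutions of transport equations. Hence, for a direct sum of bundles with connection, the parametrix is block diagonal, and
$$J_{V\oplus V'}(a\oplus a')=J_V(a)+J_{V'}(a').\tag{2}$$

Call a number-valued polynomial $z(F)$ *admissible* if it has the following properties:

* It is real for $F=F^*$ and independent of $F_0$ and $F_1$.
* It is invariant under the identification of $X$ with $X^\lambda$.
* Its polarizations on monomials $\Phi_1(t_1),\dots,\Phi_k(t_k)$ are finite sums
$$\sum_\alpha\int C_\alpha\cdot\big(t_1\otimes\nabla^{\alpha_2}t_2\otimes\dots\otimes\nabla^{\alpha_k}t_k\big),\tag{3}$$
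where each $C_\alpha$ is a covariant polynomial in the curvatures, $m$, and their covariant derivatives.

**Fact B (finite renormalization).** *Let $z$ be admissible and put $Z(F)(\psi)=F(\psi)+z(F(\psi+\cdot))$. If $S$ satisfies the axioms, so does $S\circ Z$.*

This is the elementary direction of the classification of renormalization ambiguities [6, 12]. The map $Z$ is local and scale invariant. It commutes with $*$, with shifts of $\psi$, and with the addition of linear functionals. The new products are sums of old ones, multiplied by curvature polynomials and derivatives of delta functions.

### The retarded variation

Let $\tau_s:\mathfrak A(A+sa)\to\mathfrak A(A)$ be the $*$-isomorphism that identifies the two theories before $\operatorname{supp}a$. Explicitly,
$$(\tau_sY)_\omega(\psi)=Y_{\omega_s}(\psi_s),$$
where $\omega_s$ and $\psi_s$ solve the perturbed equation and agree with $\omega$ and $\psi$ before $\operatorname{supp}a$. For a family $Y_A$, put
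$$\delta_aY=\tfrac{d}{ds}\,\tau_sY_{A+sa}\big|_{s=0}.$$
By Smoothness and Expansion, this derivative exists for time-ordered products, is linear in $a$, and can be computed along any smooth curve with tangent $a$. The maps $\tau$ are $*$-isomorphisms and compose, so the $\delta_a$ are commuting $*$-derivations.

We need one classical formula. Let $u$ solve $\partial_uI=-\ell$, where $\ell$ may be zero. Vary $u$ with $A$, keeping it fixed in the past. Differentiating the equation gives
$$\dot u=u_{\ell'},\qquad \ell'=\partial_uj(a).\tag{4}$$

## 3. The leading defect is local

**Lemma 1.** *For linear $\ell$,*
$$\delta_a\ell+i[J(a),\ell]=\partial_{u_\ell}j(a).\tag{5}$$
*If $a$ is later than $F$, then $\delta_aS(F)=0$. If $a$ is earlier than $F$, then $\delta_aS(F)+i[J(a),S(F)]=0$.*

*Proof.* By (4) and integration by parts,
$$(\delta_a\ell)(\psi)=\ell(\dot\psi)=-\partial_{u'_\ell}\partial_{\dot\psi}I=(\partial_{u'_\ell}j(a))(\psi).$$
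Adding $i[J(a),\ell]=\partial_{u_\ell-u'_\ell}j(a)$ gives (5). The second claim follows from local covariance and the definition of $\tau_s$.

For the third, let $M^+$ be the future of a separating Cauchy surface. The connection does not change there, so the coefficients of $S(F)$ come from fixed elements of the algebra of $M^+$. On that algebra, $\delta_a+i[J(a),\cdot\,]$ is a derivation. It is continuous, since each of its two terms consists of a first and a second functional derivative in smooth directions. By (5) it kills the linear fields, because $u_\ell$ vanishes on $\operatorname{supp}a$. These generate a dense subalgebra. ∎

Define
$$L_aY:=\delta_aY-Y[j(a)]+iJ(a)Y,\qquad K_a:=L_aS .$$
Equation (1) says exactly that the *defect* $K_a$ vanishes.

Give a term that is multilinear in $F_{r_1},\dots,F_{r_k}$ the *degree* $r_1+\dots+r_k$. Passing from $Y$ to $Y[\partial_vF]$, $Y[\ell]$ or $Y[j(a)]$ changes the degree by $+1$, $-1$ or $-2$, respectively. We have $K_a(F)=e^{iF_0}K_a(F-F_0)$ and $K_a(0)=0$, so $K_a$ vanishes in degree $0$.

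**Hypothesis $(H_N)$, for $N\ge1$.** On all backgrounds and for all $a$, the defect $K_a$ vanishes in degrees below $N$.

Under this hypothesis, let $i\Delta_a(F)$ be the degree-$N$ part of $K_a(F-F_0)$. It is a polynomial in $F$.

**Lemma 2.** *Assume $(H_N)$.*

* *(a) $\Delta_a(F)$ is a multiple of the identity, and is real for $F=F^*$.*
* *(b) $\Delta_a(F)$ is independent of $F_1$.*
* *(c) A polarization $\Delta_a(\Phi_1(t_1),\dots,\Phi_k(t_k))$ vanishes unless the supports of $a,t_1,\dots,t_k$ have a common point.*

*Proof.* (a) Let $v$ be a solution and put $\ell=\partial_vj(a)$. Expansion and (4) give
$$\begin{aligned}
\partial_v\,\delta_aS&=(\delta_aS)[\partial_vF]+S[\partial_{u_\ell}F],\\
\partial_v\big(S[j(a)]\big)&=\big(S[j(a)]\big)[\partial_vF]+S[\ell],\\
\partial_v\big(J(a)S\big)&=J(a)\,S[\partial_vF]+\ell S .
\end{aligned}$$
Hence $\partial_vK_a=K_a[\partial_vF]+L_\ell S=K_a[\partial_vF]$. The right side has degree greater than $N$. So $\partial_v\Delta_a=0$ for all solutions $v$, and $\Delta_a$ is a number.

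For $F=F^*$, Unitarity makes each of the three terms of $S^{-1}K_a$ anti-Hermitian. The degree-$N$ part of $S^{-1}K_a$ is $i\Delta_a$, so $\Delta_a$ is real.

(b) Put $\ell'=\partial_{u_\ell}j(a)$. By (4) and (5),
$$[L_a,L_\ell]Y=Y[\partial_{u_{\ell'}}F]-Y[\ell']+i\ell'Y=L_{\ell'}Y .$$
Taking $Y=S$ gives $L_\ell K_a=0$. The part of degree $N-1$ says that $\Delta_a[\ell]=0$.

(c) Causality and Lemma 1 give
$$K_a(F+F')=\begin{cases}K_a(F)\,S(F')&\text{if $a$ and $F$ are later than $F'$,}\\ S(F')\,K_a(F)&\text{if $a$ and $F$ are earlier than $F'$.}\end{cases}$$
Finitely many points, not all equal, can be split into two nonempty groups by a Cauchy surface. So if the supports have no common point, a partition of unity reduces us to one of these two cases, with at least one monomial in $F'$. The factor $K_a(F)$ then occurs in degree below $N$ and vanishes. ∎

## 4. The leading defect is polynomial

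**Lemma 3.** *Assume $(H_N)$. Then $\Delta_a$ is scale invariant. Its polarizations are finite sums (3) whose coefficients are covariant polynomials in the curvatures, $m$, $a$ and their covariant derivatives, linear in $a$.*

*Proof.* By Lemma 2, a polarization is a numerical distribution on $M^k$ supported on the diagonal. It therefore has a unique locally finite expansion (3) with *distributional* coefficients. These are recovered by testing against monomials in the normal coordinates of $x_2,\dots,x_k$ about $x_1$.

Fix $\alpha$, and regard $C=C_\alpha$, in orthonormal frames, as a function of $B=(X,a)$. It is linear in $a$ and has three further properties.

**(i) $C$ is local and covariant.** To compute it near a point, we may by Lemma 2(c) cut off $a$ inside a small causally convex neighbourhood. Every term of $K_a$ can then be computed in that neighbourhood.

**(ii) $C[B_p]$ is a smooth distribution-valued function of $p$**, for families as in Smoothness. Since $\Delta_a$ is a number, we may compute it as an expectation value in $\omega_p$. Smoothness applies directly to the first two terms of $K_a$. For the third, Wick's theorem gives
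$$\omega_p(J(a)Y)=\omega_p(J(a))\,\omega_p(Y)+\langle Y''_{\omega_p}(0),w_p\rangle ,$$
where $w_p(x_1,x_2)$ is a contraction of $\int\omega_p(y,x_1)\,\gamma^\mu a_\mu(y)\,\omega_p(y,x_2)\,dy$. This bisolution is jointly smooth in $(p,x_1,x_2)$, because the singular covectors of both factors at $y$ are future directed and cannot cancel. By Expansion, $Y''_{\omega_p}(0)$ is again given by expectation values of time-ordered products, so Smoothness applies to it.

**(iii) $C$ scales almost homogeneously.** The identification of $X$ with $X^\lambda$ preserves $j(a)$ and $\tau_s$. So Scaling gives, for $B^\lambda=(X^\lambda,a)$,
$$C[B^\lambda]=\lambda^d\sum_{l=0}^{q}(\log\lambda)^l\,C^{(l)}[B],\qquad C^{(0)}=C .$$
Here $d=d_0-|\alpha|$, and $d_0$ depends only on $n$ and the monomials.

Now choose local coordinates and frames, so that $B$ is a list of functions $(e,A,m,a)$, with $e$ the orthonormal frame. Pull back $B^\varepsilon$ by $\phi(x)=y+\varepsilon e(y)x$. The result is
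$$B_{y,\varepsilon}=\big(e(y)^{-1}e(\phi),\ \varepsilon A(\phi)e(y),\ \varepsilon m(\phi),\ \varepsilon a(\phi)e(y)\big).$$
This is smooth through $\varepsilon=0$, where it equals the Minkowski data $B_0=(1,0,0,0)$. Multiply $B_{y,\varepsilon}-B_0$ by a fixed cutoff equal to $1$ on the unit ball. For small $\varepsilon$ we then have a globally hyperbolic family to which (ii) applies.

Take a test function $\theta$ in the unit ball with $\int\theta=1$. By (ii),
$$f(y,\varepsilon)=\int C[B_{y,\varepsilon}](x)\,\theta(x)\,dx$$
is smooth near $\varepsilon=0$. By (i) and (iii), as $\varepsilon\downarrow0$,
$$\begin{aligned}f(y,\varepsilon)&=\varepsilon^d\sum_l(\log\varepsilon)^l\int C^{(l)}(y+\varepsilon e(y)x)\,\theta(x)\,dx\\&=\varepsilon^d\Big(\sum_l(\log\varepsilon)^l\,C^{(l)}(y)+o(1)\Big)\end{aligned}$$
as distributions in $y$. Compare this with the Taylor expansion of $f$ in $\varepsilon$. It follows that $C^{(l)}=0$ for $l>0$, that $C=0$ unless $d$ is a nonnegative integer, and that in this case
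$$C(y)=\frac1{d!}\,\partial_\varepsilon^df(y,0).\tag{6}$$
Thus $\Delta_a$ is scale invariant, the sum (3) is finite, and its coefficients are smooth.

It remains to see that (6) is a polynomial. Taylor expansion gives
$$B_{y,\varepsilon}=B_0+\sum_i\varepsilon^{r_i}\xi_i(y)\,Q_i+\varepsilon^{d+1}R_{y,\varepsilon},\qquad 1\le r_i\le d .$$
Here the $Q_i$ are fixed cut-off monomials in $x$, the $\xi_i(y)$ are Taylor coefficients of $B$ at $y$, and $R$ is smooth. By (ii), the integral $\int C[B_0+\sum_i\xi_iQ_i+\eta R_{y,\varepsilon}]\,\theta$ is smooth in the independent variables $(\xi,\eta,\varepsilon)$ near $0$. Its value $h(\xi)$ at $\eta=0$ does not depend on $B$, $y$ or $\varepsilon$. Therefore
$$f(y,\varepsilon)=h\big((\varepsilon^{r_i}\xi_i(y))_i\big)+O(\varepsilon^{d+1}),$$
and (6) is a universal polynomial in the $\xi_i(y)$. In normal coordinates and radially parallel frames at $y$, these are polynomials in the curvatures, $m$, $a$ and their covariant derivatives. ∎

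## 5. Doubling

**Lemma 4.** *Assume $(H_N)$. Then $\Delta_a[j(b)]=\Delta_b[j(a)]$.*

*Proof.* Put
$$E(a,b)=\delta_aJ(b)-\delta_bJ(a)+i[J(a),J(b)].\tag{7}$$
The $\delta_a$ commute and $j(a)$ does not depend on $A$, so $[L_a,L_b]=iE(a,b)$. Applied to $S$, this reads
$$L_aK_b-L_bK_a=iE(a,b)\,S.\tag{8}$$
If $E=0$, the part of degree $N-2$ is the claim. We prove $E=0$ in three steps. The first two hold for bundles of any rank.

*Step 1: $E$ is local.* The hypothesis $(H_1)$ always holds, and by Lemma 2(b) it implies $(H_2)$. With $\Delta$ taken for $N=2$, equation (8) at $F=0$ gives
$$E(a,b)=\Delta_a(j(b))-\Delta_b(j(a)).$$
By Lemma 3, $E(a,b)$ is the integral of a differential polynomial. In particular, it is continuous in the background, and depends on $b$ only near $\operatorname{supp}a$.

*Step 2: $E(a,\nabla c)=0$.* Differentiating the conservation law $J(\nabla c)=0$ along $a$ gives
$$\delta_aJ(\nabla c)=-J([a,c]).$$
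The curve of connections $e^{-sc}\circ\nabla\circ e^{sc}$ has tangent $\nabla c$. Along it $\psi_s=e^{-sc}\psi$, so $\tau_s$ is a gauge transformation. Covariance gives $\tau_sJ(a)=J(e^{sc}ae^{-sc})$, and hence
$$\delta_{\nabla c}J(a)=J([c,a]).$$
So the first two terms of (7) cancel, and the commutator vanishes by conservation. By Step 1, the identity also holds when $c$ does not have compact support.

*Step 3: doubling.* On $V\oplus V$, take the unitary connection and the anti-Hermitian endomorphism
$$\nabla^s=\begin{pmatrix}\nabla&sb\\ sb&\nabla\end{pmatrix},\qquad c=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}.$$
They satisfy
$$\nabla^sc=2s\begin{pmatrix}b&0\\ 0&-b\end{pmatrix}.$$
So for $s\ne0$ the variation $b\oplus(-b)$ is pure gauge, and Step 2 gives
$$E_{\nabla^s}\big(a\oplus0,\ b\oplus(-b)\big)=0 .$$
Let $s\to0$. At $s=0$ the two copies of the field decouple, and by (2) the left side equals $E(a,b)+E(0,-b)=E(a,b)$. Hence $E(a,b)=0$. ∎

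Step 3 uses current conservation for a connection that mixes the two copies. This is available for Dirac fields by Fact A. It fails in general for chiral fermions, about which we make no claim.

## 6. Proof of the theorem

We first define the current component $\pi F$ of a local functional $F$. After integration by parts, the $\bar\psi\psi$ part of $F_2$ is uniquely of the form $\int\bar\psi\sum_rP_r\cdot\nabla^r\psi$. For $F=F^*$, let $(\pi F)_\mu$ be the anti-Hermitian part of
$$-\operatorname{tr}(\gamma_\mu P_0)/\operatorname{tr}1 ,$$
where the traces are over spinor indices. Extend $\pi$ linearly. Then $\pi j(a)=a$. Moreover, $\pi$ is real, covariant and scale invariant, and it acts on test tensors as a differential operator with polynomial curvature coefficients.

Start with the products of Fact A, which satisfy $(H_1)$. Suppose that $S$ satisfies the axioms and $(H_N)$, and has the Wick powers of Fact A. Write $F=F^\perp+j(b)$ with $b=\pi F$, and define
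$$z(F)=\int_0^1\Delta_b\big(F^\perp+t\,j(b)\big)\,dt .$$
This is the homotopy formula of the Poincaré lemma. The polynomial $z$ has degree $N+2$, and it is admissible by Lemmas 2 and 3. By Lemma 4,
$$\begin{aligned}z[j(a)]&=\int_0^1\big(\Delta_a+t\,\Delta_b[j(a)]\big)\big(F^\perp+tj(b)\big)\,dt\\&=\int_0^1\frac d{dt}\Big(t\,\Delta_a\big(F^\perp+tj(b)\big)\Big)\,dt=\Delta_a(F).\end{aligned}$$

By Fact B, $S'=S\circ Z$ satisfies all the axioms. Since $z$ is at least quadratic in $F$, the Wick powers are unchanged, and in particular so is $J$. For $F_0=0$ we have
$$S'=S+iz+(\text{terms of degree}>N+2).$$
In degrees at most $N$, the new defect is therefore
$$K'_a=K_a-i\,z[j(a)]=i\Delta_a-i\Delta_a=0 .$$
So $S'$ satisfies $(H_{N+1})$.

Step $N$ changes only products whose entries contain at least $N+2$ fields in total. Each product therefore changes only finitely often. Every instance of an axiom, and of (1), involves a bounded number of fields. The limiting products thus satisfy all the axioms and (1). ∎
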